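\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\zed{{\mathbb Z}}
\newcommand\rat{{\mathbb Q}}
\newcommand\real{{\mathbb R}}
\newcommand\comp{{\mathbb C}}
\newcommand\one{{\mathbf 1}}

\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}

\title[Smooth lattice polytopes of high codegree]{Smooth lattice polytopes of
high codegree\\ via the edges at a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

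\begin{abstract}
We give a short elementary proof of the theorem of Dickenstein, Di Rocco and
Piene on smooth lattice polytopes of dimension $n$ and codegree at least
$\frac{n+3}2$, in the stronger form due to Dickenstein and Nill. The same
argument shows that a smooth lattice polytope of $\rat$-codegree greater than
$\frac{n+1}2$ is $\rat$-normal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a lattice polytope $P\subset\real^n$ of dimension $n\ge1$. Each facet
$F$ has a \emph{facet function}
\[
h_F(x)=\langle\rho_F,x\rangle+a_F ,
\]
where $\rho_F\in\zed^n$ is the primitive inner normal and the integer $a_F$ is
chosen so that $h_F$ vanishes on $F$. The polytope is \emph{smooth} if exactly
$n$ facets pass through each vertex and their normals are a basis of $\zed^n$.
For rational $t>0$, put
\[
(tP)^{(1)}=\{x\in\real^n \mid \langle\rho_F,x\rangle+ta_F\ge1
\text{ for all facets }F\}.
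\]

\begin{definition}
The \emph{codegree} $\codeg(P)$ is the least positive integer $t$ for which
$(tP)^{(1)}$ contains a lattice point. The \emph{$\rat$-codegree}
$\codeg_\rat(P)$ is the infimum of the rational $t>0$ for which $(tP)^{(1)}$ is
not empty.
\end{definition}

\begin{definition}
Suppose that $P$ is smooth. For a vertex $v$, let $u_v$ be the sum of the
primitive vectors along the edges leaving $v$. We call $tP$ \emph{spanned at
$v$} if $tv+u_v\in(tP)^{(1)}$. The \emph{nef value} $\tau(P)$ is the infimum of
the rational $t>0$ for which $tP$ is spanned at all vertices, and $P$ is
\emph{$\rat$-normal} if $\tau(P)=\codeg_\rat(P)$.
\end{definition}

These are the notions of \cite{BN,DDP}, with the pair of integers $a,b$ of
\cite{DDP} replaced by $t=a/b$. The definitions give at once
\begin{equation}\label{eq:trivial}
\codeg_\rat(P)\le\codeg(P),\qquad \codeg_\rat(P)\le\tau(P).
\end{equation}

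\begin{definition}
Let $\varepsilon_0=0,\varepsilon_1,\dots,\varepsilon_k$ be the vertices of the
standard simplex $\Delta_k\subset\real^k$, and let $P_0,\dots,P_k\subset\real^m$
be lattice polytopes with a common normal fan $\Sigma$. Their \emph{strict
Cayley polytope}, taken up to affine isomorphisms of the lattice, is
\[
\Cayley_\Sigma(P_0,\dots,P_k)=
\Conv\Bigl(\,\bigcup_{i=0}^k\{\varepsilon_i\}\times P_i\Bigr)
\subset\real^k\times\real^m .
\]
\end{definition}

\begin{definition}
Let $(X,L)$ be the complex polarized toric variety of a smooth polytope $P$,
embedded in $\pn{N}$ by the $N+1$ monomials $z^u$, $u\in P\cap\zed^n$. Let $X^*$
be its dual variety. The \emph{defect} is $\delta=N-1-\dim X^*$, where
$\dim\emptyset=-1$, and $(X,L)$ is \emph{defective} if $\delta>0$.
\end{definition}

Batyrev and Nill \cite{BN} asked whether a large codegree forces a Cayley
structure. Dickenstein, Di Rocco and Piene \cite[Thm.~1.12]{DDP} found the sharp
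bound for smooth $\rat$-normal polytopes. Their proof uses the cone theorem,
results of adjunction theory on the nef value morphism, Reid's description of
toric contractions, and Di Rocco's classification of defective toric manifolds
\cite{DR}. Dickenstein and Nill \cite[Thm.~1.6]{DN} then removed the hypothesis
of $\rat$-normality. They used Ehrhart theory and binomial identities to show
that the degree of the discriminant vanishes, and concluded by applying
\cite{DR} and \cite{DDP}. In \cite[Section~4]{DN} they raised the following
problem.
\medskip

\noindent{\sc Question}. \emph{Can the Cayley structure be obtained directly by
combinatorial means?}
\smallskip

\noindent{\sc Answer}. It can. The $n$ edges at any one vertex, together with
the facets on which they end, exhibit either the Cayley structure or an interior
lattice point of $(\lfloor\frac n2\rfloor+1)P$.
\medskip

The same data determine the defect, and so we obtain a new proof of all of the
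following.

\begin{theorem}\label{main}
For a smooth lattice polytope $P$ of dimension $n$, with polarized toric variety
$(X,L)$, these conditions are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $P$ is $\rat$-normal and $\codeg(P)\ge\frac{n+3}2$,
\item[{\rm(2)}] $P\cong\Cayley_\Sigma(P_0,\dots,P_k)$ with $k+1=\codeg(P)$ and
$k>\frac n2$,
\item[{\rm(3)}] $(X,L)$ is defective and $\delta=2\codeg(P)-2-n$,
\item[{\rm(4)}] $\codeg(P)\ge\frac{n+3}2$,
\item[{\rm(5)}] $(X,L)$ is defective.
\end{enumerate}
When they hold, $\codeg_\rat(P)=\tau(P)=\codeg(P)$.
\end{theorem}

The equivalence of (1), (2) and (3) is the main theorem of \cite{DDP}.
Conditions (4) and (5) come from \cite{DN} and \cite{DR}. We use no result of
these papers, and no Mori theory, adjunction theory or Ehrhart theory. Algebraic
geometry enters only through the classical Hessian formula for the defect, which
we prove in the form needed.

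Other methods are known for singular polytopes. Di Rocco, Haase, Nill and
Paffenholz \cite{DHNP} obtained a Cayley structure by convex geometry when
$\codeg_\rat(P)\ge\frac{n+2}2$. Hofscheier and Kurylenko \cite{HK} recently
showed by harmonic analysis that $\codeg(P)\ge\frac{n+3}2$ always implies lattice
width one; they also report independent work of de Castro on this question.
Combinatorial descriptions of defective toric varieties are given in
\cite{CC,FI}. These results apply more widely, but do not by themselves give
Theorem~\ref{main}.

In Section~\ref{sec:vertex} we define Cayley vertices, and show that a single
vertex of any other kind rules out both (4) and (5). In
Section~\ref{sec:cayley} we describe the polytopes that have a Cayley vertex.
Section~\ref{sec:class} combines the two statements. It ends with the toric case
of a conjecture of Beltrametti and Sommese, part of which was left open in
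\cite{DN}.

\section{The codegree and the defect at a vertex}\label{sec:vertex}

From now on $P$ is smooth. Fix a vertex $v$. An affine automorphism of the
lattice changes none of the invariants above, so we may assume that $v=0$ and
that the facet functions vanishing at $v$ are the coordinates $x_1,\dots,x_n$.
We call this \emph{standard position} at $v$. Then $P$ contains the unit vectors
$e_1,\dots,e_n$, the vector $u_v$ is $\one=(1,\dots,1)$, and $a_F\ge1$ for every
facet $F$ that misses $v$.

\begin{lemma}\label{interior}
Let $t>0$ be rational, and let $w\in tP$ have all coordinates at least $1$. Then
$w\in((t+1)P)^{(1)}$. If $w$ is a lattice point, then
$\codeg(P)\le\lfloor t\rfloor+1$.
\end{lemma}

\begin{proof}
Let $t'>t$. The number $\langle\rho_F,w\rangle+t'a_F$ is a coordinate of $w$ if
$v\in F$, and is at least $(t'-t)a_F\ge t'-t$ otherwise. For $t'=t+1$ it is
therefore at least $1$. For $w\in\zed^n$ and $t'=\lfloor t\rfloor+1$ it is a
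positive integer.
\end{proof}

Let $V\subset\comp[z_1,\dots,z_n]$ be the span of the monomials $z^u$ with
$u\in P\cap\zed^n$. Write $\Hess_p(f)$ for the matrix of second derivatives of
$f$ at $p$. The next lemma is Katz's dimension formula \cite{Katz},
\cite[Ch.~1, \S5]{GKZ} in the chart of $v$. Hessians were applied to toric
defects in \cite[Section~5]{CDR}.

\begin{lemma}\label{hessian}
We have $\delta=n-\max\{\rank\Hess_p(f)\mid f\in V,\ p\in\comp^n\}$.
\end{lemma}

\begin{proof}
Since $1,z_1,\dots,z_n\in V$, the monomials embed $\comp^n$ as a dense open
subset of $X$. So the affine cone over $X^*$ is the closure of the set of
$f\in V$ with $f(p)=0$ and $df(p)=0$ for some $p\in\comp^n$. Write
$V=W\oplus\langle1,z_1,\dots,z_n\rangle$, where $W$ is spanned by the other
$N-n$ monomials. The set just described is the image of
\[
\Phi\colon W\times\comp^n\to V,\qquad
\Phi(g,p)=g-g(p)-\sum_i\partial_ig(p)\,(z_i-p_i).
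\]
The $W$-component of $\Phi(g,p)$ is $g$, and
$\partial\Phi/\partial p_j=-\sum_i\partial_i\partial_jg(p)\,(z_i-p_i)$. Hence
$d\Phi$ has rank $N-n+\rank\Hess_p(g)$ at $(g,p)$. The largest rank of $d\Phi$
is the dimension of the image, which is $\dim X^*+1=N-\delta$. Terms of degree
at most one do not affect the Hessian, so the formula follows.
\end{proof}

To apply these lemmas we need lattice points of $P$. Let $\ell_ie_i$ be the
other vertex of the edge that leaves $0$ in the direction $e_i$. It lies on the
facets $x_j=0$, $j\ne i$, and on exactly one more facet, which misses $0$. Call
the function of this last facet $h_i$. By smoothness at $\ell_ie_i$, the
coefficient of $x_i$ in $h_i$ is $\pm1$. As $h_i(0)>0=h_i(\ell_ie_i)$, this
coefficient is $-1$, and $h_i(0)=\ell_i$. For any facet function $h$,
\begin{equation}\label{eq:end}
h(0)>0\ \text{ and }\ h(e_j)=0\quad\Longrightarrow\quad
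\ell_j=1\ \text{ and }\ h=h_j,
\end{equation}
because $h(te_j)<0$ for $t>1$.

\begin{definition}
Partition the set $\{i\mid\ell_i=1\}$ by putting $i$ and $j$ together when
$h_i=h_j$. The parts are the \emph{blocks} at $v$. For a block $I$, we write
$h_I$ for the common function $h_i$, $i\in I$.
\end{definition}

\begin{lemma}\label{key}
\begin{enumerate}
\item[{\rm(1)}] If no block contains both $i$ and $j$, then $e_i+e_j\in P$. Here
$i=j$ is allowed.
\item[{\rm(2)}] For each block $I$ there are integers $b_j\ge0$ such that
\begin{equation}\label{eq:block}
h_I=1-\sum_{i\in I}x_i+\sum_{j\notin I}b_jx_j .
\end{equation}
If $b_j>0$, then $2e_i+e_j\in P$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for all $i$ and $j$, the point
\[
q=e_j+h_i(e_j)\,e_i
\]
lies in $P$. If $j=i$, it is the vertex $\ell_ie_i$. If $j\ne i$, the equations
$h_i=0$ and $x_l=0$ for $l\ne i,j$ cut out an edge of $P$ starting at
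$\ell_ie_i$. Along this edge $x_j$ grows from $0$ to a positive integer, and $q$
is the point where $x_j=1$. Thus $P$ contains the segment $[e_j,q]$.

The integer $h_i(e_j)$ is nonnegative. If it is zero, then \eqref{eq:end} gives
$h_i=h_j$ and $\ell_i=h_i(0)=\ell_j=1$, so $i$ and $j$ lie in one block. Under
the hypothesis of (1) we therefore have $h_i(e_j)\ge1$, and $[e_j,q]$ contains
$e_i+e_j$.

In (2), the constant term of $h_I$ and the coefficients of the $x_i$, $i\in I$,
were found above. For $i\in I$ and $j\notin I$ we have just seen that
$1+b_j=h_i(e_j)\ge1$. If $b_j>0$, then $[e_j,q]$ contains $2e_i+e_j$.
\end{proof}

In the language of fans, the linear part of \eqref{eq:block} is a wall relation
as in \cite{Reid}, and also a primitive relation as in \cite{Bat}. We need
nothing from the theory of such relations.

\begin{definition}
The vertex $v$ is a \emph{Cayley vertex of type $k$} if it has a block $I$ with
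$k>\frac n2$ elements for which all the $b_j$ in \eqref{eq:block} vanish.
\end{definition}

\begin{example}
Every vertex of $\Delta_k\times\Delta_m$ with $k>m$ is a Cayley vertex of type
$k$. At a vertex of $2\Delta_n$ there are no blocks. Now cut a unit corner off
$d\Delta_3$, $d\ge3$, as in \cite[Ex.~1.3]{DDP}. In standard position at one of
the new vertices, the facet functions are
\[
x_1,\quad x_2,\quad x_3,\quad 1-x_1-x_2+x_3,\quad d-1-x_3 .
\]
The only block is $\{1,2\}$. It has $b_3=1$, so this is not a Cayley vertex.
\end{example}

\begin{proposition}\label{notcayley}
If some vertex $v$ of $P$ is not a Cayley vertex, then
$\codeg(P)\le\frac n2+1$ and $\delta=0$.
\end{proposition}

\begin{proof}
Put $P$ in standard position at $v$. By Lemmas~\ref{interior} and~\ref{hessian},
it is enough to find a lattice point of $\frac n2P$ with positive coordinates,
and an $f\in V$ whose Hessian is invertible at some point.
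\smallskip

\emph{Case 1: no block has more than $\frac n2$ elements.} Number the
coordinates so that each block consists of consecutive integers. Let $\sigma$ be
the permutation of $\{1,\dots,n\}$ that adds $\lfloor\frac n2\rfloor$ modulo
$n$. Since $|\sigma(i)-i|\ge\lfloor\frac n2\rfloor$, no block contains both $i$
and $\sigma(i)$. Lemma~\ref{key} gives $e_i+e_{\sigma(i)}\in P$, so that
\begin{equation}\label{eq:case1}
\one=\frac12\sum_{i=1}^n(e_i+e_{\sigma(i)})\in\frac n2P
\qquad\text{and}\qquad f=\sum_{i=1}^nz_iz_{\sigma(i)}\in V.
\end{equation}
The Hessian of $f$ is $S+S^{-1}$, where $S$ is the permutation matrix of
$\sigma$. The order of $S$ is $2$ if $n$ is even, and is odd if $n$ is odd. So
$\pm\sqrt{-1}$ are not eigenvalues of $S$, and $S+S^{-1}$ is invertible.
\smallskip

\emph{Case 2: some block has $k>\frac n2$ elements.} One of its coefficients
$b_j$ is positive, since $v$ is not a Cayley vertex. We may assume that the
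block is $\{1,\dots,k\}$ and that $b_n>0$. Put $m=n-k$, so that $1\le m<k$. By
Lemma~\ref{key}, $P$ contains $e_i+e_{k+i}$ for $i\le m$ and $2e_i+e_n$ for
$i\le k$. Hence
\begin{equation}\label{eq:case2}
w=\sum_{i=1}^{m-1}(e_i+e_{k+i})+\frac12\sum_{i=m}^k(2e_i+e_n)\in\frac{n-1}2P .
\end{equation}
Explicitly, $w=(1,\dots,1,\frac{k-m+1}2)$, and the last coordinate is at least
$1$. As $0,e_n\in P$, both $w$ and $w+\frac12e_n$ lie in $\frac n2P$. One of
them is a lattice point. Finally, take
\[
f=\sum_{i=1}^mz_iz_{k+i}+z_n\sum_{i=m+1}^kz_i^2\in V.
\]
At the point $(0,\dots,0,1)$ it has the same Hessian as the nondegenerate
quadratic form $\sum_{i=1}^mz_iz_{k+i}+\sum_{i=m+1}^kz_i^2$.
\end{proof}

\section{Strict Cayley polytopes and Cayley vertices}\label{sec:cayley}

We now pass from one vertex to the whole polytope. The first lemma is a polytope
counterpart of the known descriptions of toric projective bundles (compare
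\cite{Bat} and \cite[Section~3]{CDR}). Its lower bound is the usual one for
Cayley polytopes \cite{BN,DDP}.

\begin{lemma}\label{strict}
Let $P$ be in standard position at a vertex, and suppose that
$x_0:=1-x_1-\dots-x_k$ is a facet function for some $k\ge1$. Then
$\codeg_\rat(P)\ge k+1$, and $P=\Cayley_\Sigma(P_0,\dots,P_k)$ for smooth
polytopes $P_i$ of dimension $m=n-k$.
\end{lemma}

\begin{proof}
A point of $(tP)^{(1)}$ satisfies $x_1,\dots,x_k\ge1$ and
$t-x_1-\dots-x_k\ge1$. This forces $t\ge k+1$.

The projection $\pi\colon\real^k\times\real^m\to\real^k$ maps $P$ into
$\Delta_k$, whose only lattice points are $\varepsilon_0,\dots,\varepsilon_k$.
So each vertex of $P$ lies in one of the faces
$P\cap\pi^{-1}(\varepsilon_i)=\{\varepsilon_i\}\times P_i$, and $P$ is the
convex hull of these faces. It remains to compare the normal fans of the $P_i$.

Let $y$ be a vertex of $P$ over $\varepsilon_i$. The facet functions vanishing
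at $y$ are the $x_l$ with $0\le l\le k$, $l\ne i$, and $m$ others, say
$g_1,\dots,g_m$. Together they are affine coordinates on $\real^n$. Hence $\pi$
is injective on the $k$-dimensional face $Q$ of $P$ given by
$g_1=\dots=g_m=0$. Thus $\pi(Q)$ is a $k$-dimensional lattice polytope inside
$\Delta_k$, and so equals $\Delta_k$.

For each $j$, then, $Q$ has a vertex $y'$ over $\varepsilon_j$. The $n$ facet
functions vanishing at $y'$ are the $x_l$ with $0\le l\le k$, $l\ne j$, and the
same $g_1,\dots,g_m$. The functions $x_0,\dots,x_k$ are constant on the fibers
of $\pi$. So the normal cone of $P_i$ at $y$ and that of $P_j$ at $y'$ have the
same generators, namely the linear parts of $g_1,\dots,g_m$ restricted to
$\{0\}\times\real^m$. These form a basis of $\zed^m$, because $P$ is smooth.
Since $i$, $j$ and $y$ were arbitrary, the $P_i$ are smooth of dimension $m$ and
have the same normal fan.
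\end{proof}

\begin{proposition}\label{cayley}
If $v$ is a Cayley vertex of $P$ of type $k$, then
\begin{enumerate}
\item[{\rm(1)}] $P\cong\Cayley_\Sigma(P_0,\dots,P_k)$,
\item[{\rm(2)}] $\codeg_\rat(P)=\codeg(P)=k+1$, and $(k+1)P$ is spanned at $v$,
\item[{\rm(3)}] $\delta=2k-n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P$ in standard position at $v$, with block $\{1,\dots,k\}$ and facet
function $1-x_1-\dots-x_k$. Lemma~\ref{strict} gives (1) and
$\codeg_\rat(P)\ge k+1$. Let $m=n-k<k$. By Lemma~\ref{key}, $e_i+e_{k+i}\in P$
for $i\le m$, so
\[
\one=\sum_{i=1}^m(e_i+e_{k+i})+\sum_{i=m+1}^ke_i\in kP .
\]
By Lemma~\ref{interior}, $\one\in((k+1)P)^{(1)}$. With \eqref{eq:trivial}, this
proves (2).

Every $f\in V$ has total degree at most one in $z_1,\dots,z_k$. The first $k$
rows of its Hessian therefore vanish outside the last $m$ columns, and the
Hessian has rank at most $2m$. This rank is attained by
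$\sum_{i=1}^mz_iz_{k+i}\in V$. Lemma~\ref{hessian} gives $\delta=n-2m=2k-n$.
\end{proof}

\section{The classification in high codegree}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of (1) and (2) implies (4), and (3) implies (5). So it suffices to derive
(1), (2) and (3) from either of (4) and (5).

Assume (4) or (5). By Proposition~\ref{notcayley}, every vertex of $P$ is a
Cayley vertex. By Proposition~\ref{cayley}, all vertices have the same type
$k=\codeg(P)-1>\frac n2$, and (2) and (3) hold. The same proposition shows that
$(k+1)P$ is spanned at every vertex. Hence
\[
\tau(P)\le k+1=\codeg_\rat(P)\le\tau(P),
\]
which gives (1) and the last assertion.
\end{proof}

Beltrametti and Sommese \cite[Conj.~7.1.8]{BS} made a conjecture on polarized
manifolds whose toric case says that $\codeg_\rat(P)>\frac{n+1}2$ implies
$\rat$-normality. Dickenstein and Nill \cite[Cor.~1.5]{DN} proved this except
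when $n$ is even and $\codeg_\rat(P)\le\frac{n+2}2$; see also
\cite[Conj.~5 and Rem.~6]{AM}. We know of no earlier proof in the remaining
range. It follows from the points constructed above.

\begin{corollary}\label{bs}
Let $P$ be a smooth lattice polytope of dimension $n$ with
$\codeg_\rat(P)>\frac{n+1}2$. Then $P\cong\Cayley_\Sigma(P_0,\dots,P_k)$ with
$k\ge\frac n2$, and $\codeg_\rat(P)=\tau(P)=k+1$. In particular, $P$ is
$\rat$-normal.
\end{corollary}

\begin{proof}
If $P$ has a Cayley vertex, apply Proposition~\ref{cayley} and
Theorem~\ref{main}. Suppose that it has none. By hypothesis,
$(\frac{n+1}2P)^{(1)}$ is empty. By \eqref{eq:case2} and Lemma~\ref{interior},
Case~2 of the proof of Proposition~\ref{notcayley} occurs at no vertex. So
Case~1 occurs at every vertex, and \eqref{eq:case1} and Lemma~\ref{interior}
give $\tau(P)\le\frac n2+1$.

Put $P$ in standard position at any vertex. The point $\one$ lies in
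$\frac n2P$ but not in $(\frac{n+1}2P)^{(1)}$. Hence some facet $F$, necessarily
with $a_F\ge1$, satisfies
\[
0\le\langle\rho_F,\one\rangle+\frac n2\,a_F<1-\frac{a_F}2 .
\]
The middle term lies in $\frac12\zed$, so $a_F=1$ and
$\langle\rho_F,\one\rangle=-\frac n2$. The coordinates of $\rho_F$ are the
integers $h_F(e_i)-1\ge-1$. By \eqref{eq:end}, the indices of those equal to
$-1$ lie in one block, so there are at most $\frac n2$ of them. It follows that
exactly $k=\frac n2$ coordinates equal $-1$ and that the others vanish. After
renumbering, $h_F=1-x_1-\dots-x_k$. Lemma~\ref{strict} gives the Cayley
structure and $\codeg_\rat(P)\ge k+1\ge\tau(P)$, and \eqref{eq:trivial} gives
equality.
\end{proof}

We note finally that Section~\ref{sec:vertex} uses smoothness only at $v$ and at
its $n$ neighbors. The other vertices are needed only to compare the normal fans
of the $P_i$ and to compute the nef value.

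\begin{thebibliography}{00}

\bibitem{AM} Carolina Araujo and Douglas Mons\^ores.
\newblock On smooth lattice polytopes with small degree.
\newblock arXiv:1302.1413, 2013.

\bibitem{Bat} Victor~V. Batyrev.
\newblock On the classification of smooth projective toric varieties.
\newblock {\em Tohoku Math. J. (2)}, {\bf 43}(4):569--585, 1991.

\bibitem{BN} Victor~V. Batyrev and Benjamin Nill.
\newblock Multiples of lattice polytopes without interior lattice points.
\newblock {\em Moscow Math. J.}, {\bf 7}(2):195--207, 2007.

\bibitem{BS} Mauro~C. Beltrametti and Andrew~J. Sommese.
\newblock {\em The adjunction theory of complex projective varieties}.
\newblock Walter de Gruyter, Berlin, 1995.

\bibitem{CDR} Cinzia Casagrande and Sandra Di~Rocco.
\newblock Projective $\rat$-factorial toric varieties covered by lines.
\newblock {\em Commun. Contemp. Math.}, {\bf 10}(3):363--389, 2008.

\bibitem{CC} Raymond Curran and Eduardo Cattani.
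\newblock Restriction of $A$-discriminants and dual defect toric varieties.
\newblock arXiv:math/0510615, 2005.

\bibitem{DDP} Alicia Dickenstein, Sandra Di~Rocco, and Ragni Piene.
\newblock Classifying smooth lattice polytopes via toric fibrations.
\newblock {\em Adv. Math.}, {\bf 222}(1):240--254, 2009.

\bibitem{DN} Alicia Dickenstein and Benjamin Nill.
\newblock A simple combinatorial criterion for projective toric manifolds with
dual defect.
\newblock {\em Math. Res. Lett.}, {\bf 17}(3):435--448, 2010.

\bibitem{DR} Sandra Di~Rocco.
\newblock Projective duality of toric manifolds and defect polytopes.
\newblock {\em Proc. London Math. Soc. (3)}, {\bf 93}(1):85--104, 2006.

\bibitem{DHNP} Sandra Di~Rocco, Christian Haase, Benjamin Nill, and Andreas
Paffenholz.
\newblock Polyhedral adjunction theory.
\newblock {\em Algebra Number Theory}, {\bf 7}(10):2417--2446, 2013.

\bibitem{FI} Katsuhisa Furukawa and Atsushi Ito.
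\newblock A combinatorial description of dual defects of toric varieties.
\newblock arXiv:1605.05801, 2016.

\bibitem{GKZ} Israel~M. Gelfand, Mikhail~M. Kapranov, and Andrei~V. Zelevinsky.
\newblock {\em Discriminants, resultants, and multidimensional determinants}.
\newblock Birkh\"auser, Boston, 1994.

\bibitem{HK} Johannes Hofscheier and Vadym Kurylenko.
\newblock A proof of the Cayley lattice polytope conjecture.
\newblock Preprint, arXiv:2612.28834, 2026.

\bibitem{Katz} Nicholas~M. Katz.
\newblock Pinceaux de Lefschetz: th\'eor\`eme d'existence.
\newblock In {\em SGA 7 II}, Expos\'e XVII. Lecture Notes in Math., 340,
Springer, Berlin, 1973.

\bibitem{Reid} Miles Reid.
\newblock Decomposition of toric morphisms.
\newblock In {\em Arithmetic and geometry}, Vol.~II, pp. 395--418. Progr. Math.,
36, Birkh\"auser, Boston, 1983.

\end{thebibliography}
\end{document}
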